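\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,longtable}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\AGL}{AGL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
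\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Holomorphic VOAs and centralizers in the Conway group]
{Automorphism groups of holomorphic vertex operator algebras of central
charge $24$ via centralizers in the Conway group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Betsumiya, Lam and Shimakura on the
automorphism groups of the holomorphic vertex operator algebras of central
charge $24$ with non-zero weight one space. The orbifold construction
associated with the Weyl vector turns the problem into one about centralizers
in the Conway group. The same argument proves the uniqueness of these vertex
operator algebras and H\"ohn's conjecture on simple current extensions.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $V$ is a strongly regular holomorphic vertex operator algebra (VOA)
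of central charge $24$ with $V_1\neq0$, and $\Lambda$ is the Leech lattice.
The following facts are known.
\begin{enumerate}[(a)]
\item The Lie algebra $V_1$ is one of the $70$ non-zero entries of Schellekens'
list \cite{Sc,EMS}. In the semisimple case, the list also gives the simple
currents of $\langle V_1\rangle$ that occur in $V$. If $\rank V_1=24$, then $V$
is a Niemeier lattice VOA \cite{DMb}.
\item Every entry of the list is realized (see, e.g., \cite{MS1}).
\item If $\rank V_1<24$, then the orbifold construction associated with the
Weyl vector of $V_1$ gives $V_\Lambda$. The reverse automorphism is a lift of
an isometry $g\in O(\Lambda)$ in one of ten conjugacy classes, and the class is
determined by $V_1$ \cite{ELMS}.
\item In the situation of (c), the commutant of a Cartan subalgebra of $V_1$ is
the orbifold $W=V_{\Lambda_g}^{\hat g}$ of the coinvariant lattice VOA
\cite{Ho,La,ELMS}. The commutant of $W$ is a lattice VOA $V_L$; one calls $L$
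the \emph{orbit lattice}.
\end{enumerate}

Let $K(V)$ be the kernel of the action of $\Aut(V)$ on $V_1$, let $\Inn(V)$ be
the group generated by the $\exp(x_{(0)})$ with $x\in V_1$, and put
$\Out(V)=\Aut(V)/\Inn(V)$. Shimakura \cite{Sh20} computed $K(V)$ and $\Out(V)$
for fourteen $\Z_2$-orbifolds, and Betsumiya, Lam and Shimakura \cite{BLS}
did so in general. The purpose of this article is to give a simpler proof of
their theorem.

\begin{theorem}\label{T:main}
The group $K(V)$ is contained in $\Inn(V)$, and the groups $K(V)$ and $\Out(V)$
are as in Tables \ref{Ta:24} and \ref{Ta:main}.
\end{theorem}

In the tables, $X_{n,k}$ is a simple ideal of type $X_n$ and level $k$, the
numbering is that of \cite{Sc}, and the genus symbols are those of \cite{Ho}.
The columns $\CC$ and $A$ are explained in Section \ref{S:3}.

{\footnotesize
\begin{longtable}{|c|c|c|c||c|c|c|c|}
\caption{$K(V)$ and $\Out(V)$ for $\rank V_1=24$ (Genus $A$)}\label{Ta:24}\\
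\hline
No.&$V_1$&$\Out(V)$&$K(V)$&No.&$V_1$&$\Out(V)$&$K(V)$\\ \hline\hline
1&$U(1)^{24}$&$Co_0$&$\C^{24}/\Lambda$&
58&$E_{6,1}^4$&$\Z_2.\Sym_4$&$\Z_3^2$\\
15&$A_{1,1}^{24}$&$M_{24}$&$\Z_2^{12}$&
59&$A_{11,1}D_{7,1}E_{6,1}$&$\Z_2$&$\Z_{12}$\\
24&$A_{2,1}^{12}$&$\Z_2.M_{12}$&$\Z_3^6$&
60&$A_{12,1}^2$&$\Z_2.\Z_2$&$\Z_{13}$\\
30&$A_{3,1}^8$&$\Z_2.\AGL_3(2)$&$\Z_4^4$&
61&$D_{8,1}^3$&$\Sym_3$&$\Z_2^3$\\
37&$A_{4,1}^6$&$\Z_2.\Sym_5$&$\Z_5^3$&
63&$A_{15,1}D_{9,1}$&$\Z_2$&$\Z_8$\\
42&$D_{4,1}^6$&$\Z_3.\Sym_6$&$\Z_2^6$&
64&$D_{10,1}E_{7,1}^2$&$\Z_2$&$\Z_2^2$\\
43&$A_{5,1}^4D_{4,1}$&$\Z_2.\Sym_4$&$\Z_2^3\times\Z_3^2$&
65&$A_{17,1}E_{7,1}$&$\Z_2$&$\Z_6$\\
46&$A_{6,1}^4$&$\Z_2.\Alt_4$&$\Z_7^2$&
66&$D_{12,1}^2$&$\Z_2$&$\Z_2^2$\\
49&$A_{7,1}^2D_{5,1}^2$&$\Z_2.\Z_2^2$&$\Z_4\times\Z_8$&
67&$A_{24,1}$&$\Z_2$&$\Z_5$\\
51&$A_{8,1}^3$&$\Z_2.\Sym_3$&$\Z_3\times\Z_9$&
68&$E_{8,1}^3$&$\Sym_3$&$1$\\
54&$D_{6,1}^4$&$\Sym_4$&$\Z_2^4$&
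69&$D_{16,1}E_{8,1}$&$1$&$\Z_2$\\
55&$A_{9,1}^2D_{6,1}$&$\Z_2.\Z_2$&$\Z_2^2\times\Z_5$&
70&$D_{24,1}$&$1$&$\Z_2$\\ \hline
\end{longtable}

\setlength{\tabcolsep}{3pt}
\begin{longtable}{|c|c|c|c|c||c|c|}
\caption{$K(V)$ and $\Out(V)$ for $\rank V_1<24$}\label{Ta:main}\\
\hline
$g$ (Genus)&No.&$V_1$&generators of $\CC$&$A$&$\Out(V)$&$K(V)$\\ \hline\hline
$2A$ $(B)$&5&$A_{1,2}^{16}$&Reed--Muller code $RM(1,4)$
 &$\AGL_4(2)$&$\AGL_4(2)$&$\Z_2^5$\\
&16&$A_{3,2}^4A_{1,1}^4$&$(1111;1000),(3311;0100),$
 &$W(D_4)$&$W(D_4)$&$\Z_2^3\times\Z_4$\\
&&&$(3131;0010),(3113;0001)$&&&\\
&25&$D_{4,2}^2C_{2,1}^4$&$(00;1111),(vv;1100),(ss;1010)$
 &$\Z_2\times\Sym_4$&$\Z_2\times\Sym_4$&$\Z_2^3$\\
&26&$A_{5,2}^2C_{2,1}A_{2,1}^2$&$(33;1;00),(20;0;11),(02;0;12)$
 &$\Dih_8$&$\Dih_8$&$\Z_3\times\Z_6$\\
&31&$D_{5,2}^2A_{3,1}^2$&$(11;10),(13;01)$&$\Dih_8$&$\Dih_8$&$\Z_4^2$\\
&33&$A_{7,2}C_{3,1}^2A_{3,1}$&$(2;10;1),(6;01;1)$
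 &$\Z_2^2$&$\Z_2^2$&$\Z_2\times\Z_4$\\
&38&$C_{4,1}^4$&$(1111)$&$\Sym_4$&$\Sym_4$&$\Z_2$\\
&39&$D_{6,2}C_{4,1}B_{3,1}^2$&$(s;1;10),(c;1;01)$&$\Z_2$&$\Z_2$&$\Z_2^2$\\
&40&$A_{9,2}A_{4,1}B_{3,1}$&$(1;1;1)$&$\Z_2$&$\Z_2$&$\Z_{10}$\\
&44&$E_{6,2}C_{5,1}A_{5,1}$&$(1;1;1)$&$\Z_2$&$\Z_2$&$\Z_6$\\
&47&$D_{8,2}B_{4,1}^2$&$(s;10),(s;01)$&$\Z_2$&$\Z_2$&$\Z_2^2$\\
&48&$C_{6,1}^2B_{4,1}$&$(11;1)$&$\Z_2$&$\Z_2$&$\Z_2$\\
&50&$D_{9,2}A_{7,1}$&$(1;1)$&$\Z_2$&$\Z_2$&$\Z_8$\\
&52&$C_{8,1}F_{4,1}^2$&$0$&$\Z_2$&$\Z_2$&$1$\\
&53&$E_{7,2}B_{5,1}F_{4,1}$&$(1;1;0)$&$1$&$1$&$\Z_2$\\
&56&$C_{10,1}B_{6,1}$&$(1;1)$&$1$&$1$&$\Z_2$\\
&62&$B_{8,1}E_{8,2}$&$(1;0)$&$1$&$1$&$\Z_2$\\ \hline
$3B$ $(C)$&6&$A_{2,3}^6$&$(1^6)$&$\Z_2\times\Sym_6$&$\Sym_6$&$\Z_3$\\
&17&$A_{5,3}D_{4,3}A_{1,1}^3$&$(3;v;100),(3;s;010),(3;c;001)$
 &$\Z_2\times\Sym_3$&$\Sym_3$&$\Z_2^3$\\
&27&$A_{8,3}A_{2,1}^2$&$(3;10),(3;01)$&$\Z_2^2$&$\Z_2$&$\Z_3^2$\\
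&32&$E_{6,3}G_{2,1}^3$&$0$&$\Z_2\times\Sym_3$&$\Sym_3$&$1$\\
&34&$D_{7,3}A_{3,1}G_{2,1}$&$(1;1;0)$&$\Z_2$&$1$&$\Z_4$\\
&45&$E_{7,3}A_{5,1}$&$(1;1)$&$\Z_2$&$1$&$\Z_6$\\ \hline
$2C$ $(D)$&2&$A_{1,4}^{12}$&$(1^{12})$&$\Sym_{12}$&$M_{12}$&$\Z_2$\\
&12&$B_{2,2}^6$&$(1^6)$&$\Sym_6$&$\Sym_5$&$\Z_2$\\
&23&$B_{3,2}^4$&$(1111)$&$\Sym_4$&$\Alt_4$&$\Z_2$\\
&29&$B_{4,2}^3$&$(111)$&$\Sym_3$&$\Sym_3$&$\Z_2$\\
&41&$B_{6,2}^2$&$(11)$&$\Z_2$&$\Z_2$&$\Z_2$\\
&57&$B_{12,2}$&$(1)$&$1$&$1$&$\Z_2$\\
&13&$D_{4,4}A_{2,2}^4$&$(0;1110),(0;0121)$
 &$\Sym_3\times\Z_2.\Sym_4$&$\Z_2.\Sym_4$&$\Z_3^2$\\
&22&$C_{4,2}A_{4,2}^2$&$(0;12)$&$\Z_4$&$\Z_4$&$\Z_5$\\
&36&$A_{8,2}F_{4,2}$&$(3;0)$&$\Z_2$&$\Z_2$&$\Z_3$\\ \hline
$4C$ $(E)$&7&$A_{3,4}^3A_{1,2}$&$(222;1)$
 &$\Z_2\wr\Sym_3$&$\Z_2^2{:}\Sym_3$&$\Z_2$\\
&18&$A_{7,4}A_{1,1}^3$&$(4;100),(0;010),(0;001)$&$\Z_2^2$&$\Z_2$&$\Z_2^3$\\
&19&$D_{5,4}C_{3,2}A_{1,1}^2$&$(2;1;10),(2;1;01)$&$\Z_2^2$&$\Z_2$&$\Z_2^2$\\
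&28&$E_{6,4}A_{2,1}B_{2,1}$&$(1;1;1)$&$\Z_2$&$1$&$\Z_6$\\
&35&$C_{7,2}A_{3,1}$&$(1;1)$&$\Z_2$&$1$&$\Z_4$\\ \hline
$5B$ $(F)$&9&$A_{4,5}^2$&$0$&$\Dih_8$&$\Z_2^2$&$1$\\
&20&$D_{6,5}A_{1,1}^2$&$(s;10),(c;01)$&$\Z_2$&$1$&$\Z_2^2$\\ \hline
$6E$ $(G)$&8&$A_{5,6}B_{2,3}A_{1,2}$&$(3;1;1)$&$\Z_2$&$\Z_2$&$\Z_2$\\
&21&$C_{5,3}G_{2,2}A_{1,1}$&$(1;0;1)$&$1$&$1$&$\Z_2$\\ \hline
$7B$ $(H)$&11&$A_{6,7}$&$0$&$\Z_2$&$1$&$1$\\ \hline
$8E$ $(I)$&10&$D_{5,8}A_{1,2}$&$(0;1)$&$\Z_2$&$1$&$\Z_2$\\ \hline
$6G$ $(J)$&3&$D_{4,12}A_{2,6}$&$0$&$\Z_2\times\Sym_3$&$\Sym_3$&$1$\\
&14&$F_{4,6}A_{2,2}$&$(0;1)$&$\Z_2$&$1$&$\Z_3$\\ \hline
$10F$ $(K)$&4&$C_{4,10}$&$0$&$1$&$1$&$1$\\ \hline
\end{longtable}
}

\begin{remark}
Two entries differ from those in the arXiv version of \cite{BLS}. For Nos.\ 19
and 35 the group $K(V)$ is $\Z_2^2$ and $\Z_4$, not $\Z_2^3$ and $\Z_2^2$.
The lattices given in \cite{BLS} also lead to our values; see Remark
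\ref{R:corr}.
\end{remark}

The second theorem of \cite{BLS}, which contains \cite[Conjecture 4.8]{Ho},
follows with little extra work.

\begin{theorem}\label{T:uni}
The VOA $V$ is determined by the Lie algebra $V_1$ up to isomorphism. Moreover,
let $g$ lie in one of the ten classes and put $W=V_{\Lambda_g}^{\hat g}$.
Let $L$ be an even lattice such that $V_L\otimes W$ has a holomorphic simple
current extension of central charge $24$ in which $V_L$ and $W$ are mutual
commutants. Then such extensions, taken up to equivalence or up to isomorphism,
correspond bijectively to the Lie algebras of class $g$ with orbit lattice $L$.
Their number is as follows.
\begin{enumerate}[{\rm(1)}]
\item If $g\notin 2C,6G$, it is $1$.
\item If $g\in2C$, then $L\cong\sqrt2D_{12}$ or $\sqrt2E_8\oplus\sqrt2D_4$,
and it is $6$ or $3$, respectively.
\item If $g\in6G$, then $L\cong\sqrt6D_4\oplus\sqrt2A_2$, and it is $2$.
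\end{enumerate}
\end{theorem}

We now compare the two proofs. In \cite{BLS}, $V$ is studied as an extension of
$V_L\otimes W$. This requires the ten groups $\Aut(W)$ and their actions on the
irreducible $W$-modules. These are the subject of several earlier papers, ending
with \cite{BLS2}. The groups are then compared with $O(L)$ inside finite
orthogonal groups, partly by computer.

We use no information on $\Aut(W)$. Every class in $\Out(V)$ has a
representative fixing the Weyl vector, and such an automorphism passes through
the orbifold construction (c) to $V_\Lambda$, whose automorphism group is just
an extension of $O(\Lambda)$ by a torus. This gives $K(V)\subset\Inn(V)$ in a
few lines. It also gives the following criterion (Theorem \ref{T:out}):
\begin{quote}
\emph{A diagram automorphism of $V_1$ preserving $L$ is induced by an
automorphism of $V$ if and only if it extends to an isometry of $\Lambda$
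commuting with $g$.}
\end{quote}
For nine of the ten classes, this condition defines a subgroup of index at most
$2$. For the class $2C$, it identifies $\Out(V)$ with the stabilizer of a glue
word of a Niemeier lattice.

Besides general orbifold theory, the proof of Theorem \ref{T:main} uses (a), (c)
and the facts on the Leech lattice listed in Section \ref{S:2}. All of these are
independent of \cite{BLS} and of the groups $\Aut(W)$. Some were first obtained
by computer, but our arguments need no machine computation. Items (b) and (d)
enter only in the count in Theorem \ref{T:uni}.

Several ideas come from earlier work. Moving automorphisms between two
extensions of one VOA is a method of Shimakura \cite{Sh04,Sh20}. Proving
uniqueness through the conjugacy class of a reverse automorphism is due to Lam
and Shimakura \cite{LS}, and was applied to (c) in \cite{ELMS,MS2,LM}. The
obstruction in Section \ref{S:w0} is the one used in \cite{BLS} to show that
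$-1$ is not induced by $\Aut(W)$. The relation with glue words and deep holes
in Section \ref{S:2C} was found by H\"ohn \cite{Ho} and by Lam and Miyamoto
\cite{LM}; we prove the case that we need.

Section \ref{S:2} collects the background. Section \ref{S:3} describes $K(V)$
and $\Out(V)$ uniformly, and Section \ref{S:4} gives a criterion for uniqueness.
In Section \ref{S:5} we apply these results to the ten classes.

\subsection*{Notations}
\begin{center}\small
\begin{tabular}{ll}
$\ee(x)$& the automorphism $\exp(2\pi\sqrt{-1}\,x_{(0)})$, for $x$ of weight one.\\
$H^*$, $O(H)$& the dual and the isometry group of a lattice $H$; the norm of $x$ is $\ip xx$.\\
$\Lambda^g$, $\Lambda_g$& the sublattice fixed by $g$ and its orthogonal complement in $\Lambda$.\\
$P_g$& the pointwise stabilizer of $\Lambda^g$ in $O(\Lambda)$.\\
$Z_g$, $\Zb_g$& the centralizer of $g$ in $O(\Lambda)$ and its image in $O(\Lambda^g)$.\\
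$W(R)$& the Weyl group of a root system $R$.\\
$\Sym_n$, $\Alt_n$, $\Dih_n$& the symmetric and alternating groups; the dihedral group of order $n$.
\end{tabular}
\end{center}

\section{Preliminary}\label{S:2}

\subsection{Isometries of the Leech lattice}
Let $g$ belong to one of the classes in Table \ref{Ta:g}, with Frame shape
$\prod t^{b_t}$. We quote the following facts.
\begin{enumerate}[(L1)]
\item $\det\Lambda^g=\prod t^{b_t}$ \cite{HL}.
\item For $g\notin10F$, the group $P_g$ is as in Table \ref{Ta:g}, where
$SD_{16}$ is semidihedral. For $g\notin2C,10F$, every isometry of $\Lambda^g$
extends to $\Lambda$ \cite[Table 1]{HM}.
\item The $(-1)$-eigenspace of any involution in $O(\Lambda)$ has dimension
divisible by $4$. No element of order $4$ in $O(\Lambda)$ has a fixed lattice of
rank $2$. (See the Frame shapes in \cite{Ko}.)
\item Let $e_1,\dots,e_{24}$ be the usual orthonormal basis, so that
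$\sqrt2(\pm e_i\pm e_j)\in\Lambda$ for all $i,j$. An element $g\in2C$ may be
taken to fix the $e_i$ with $i$ in a dodecad $\Omega$ and to negate the others.
In these coordinates both $\Lambda^g$ and $\Lambda_g$ are copies of
$\sqrt2D_{12}^+$, and $Z_g$ is the monomial group $2^{12}{:}M_{12}$
(\cite{ATLAS}, \cite[Chapter 10]{CS}; see also \cite[(3.9)]{Sm}).
\end{enumerate}

{\footnotesize\setlength{\tabcolsep}{4pt}
\begin{longtable}{|c|cccccccccc|}
\caption{The ten conjugacy classes}\label{Ta:g}\\ \hline
Class&$2A$&$2C$&$3B$&$4C$&$5B$&$6E$&$6G$&$7B$&$8E$&$10F$\\ \hline
Shape&$1^82^8$&$2^{12}$&$1^63^6$&$1^42^24^4$&$1^45^4$&$1^22^23^26^2$
&$2^36^3$&$1^37^3$&$1^22^14^18^2$&$2^210^2$\\
$P_g$&$\Z_2$&$\Z_2$&$\Z_3$&$\Z_4$&$\Dih_{10}$&$\Dih_{12}$&$\Z_6$
&$7{:}3$&$SD_{16}$&\\
No.\ in \cite{HM}&2&5&4&9&20&18&63&52&55&\\ \hline
\end{longtable}}

\begin{lemma}\label{L:leech}
Let $g$ belong to one of the ten classes.
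\begin{enumerate}[{\rm(1)}]
\item $(1-g)\Lambda=(1-g)\Lambda_g^*=\Lambda_g$.
\item $Z_g\cap P_g=\langle g\rangle$.
\item If $g\notin2C$, then $|O(\Lambda^g):\Zb_g|\le2$. The index is $1$ for
$2A$ and $6E$.
\item If $g\in3B,4C,6G,7B$ or $8E$, then no element of $P_g$ inverts $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\Lambda$ is unimodular, it projects onto $\Lambda_g^*$. Hence
$(1-g)\Lambda=(1-g)\Lambda_g^*\subset\Lambda_g$. This lattice has index
$\det(1-g|_{\Lambda_g})=\prod t^{b_t}$ in $\Lambda_g^*$. By (L1), so does
$\Lambda_g$. This proves (1).

For $g\notin10F$, assertions (2) and (4) are clear from the groups $P_g$.
Let $g\notin2C,10F$. The stabilizer of $\Lambda^g$ in $O(\Lambda)$ normalizes
$P_g$, and hence its unique cyclic subgroup $\langle g\rangle$ of order $|g|$.
By (L2), $O(\Lambda^g)/\Zb_g$ therefore embeds in the quotient of
$(\Z/|g|\Z)^\times$ by the image of $P_g$. This image has order $|P_g|/|g|$,
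and (3) follows.

Finally let $g\in10F$. We may assume that $g^5$ is the involution in (L4) and
that the element $\tau=g^6$ of order $5$ lies in $M_{12}$. It has cycle type
$1^25^2$ on $\Omega$, and its centralizer in $M_{12}$ is generated by an element
of cycle type $2^110^1$. The Golay code restricts onto the even weight code on
$\Omega$, with kernel $\langle g^5\rangle$. As $\tau$ has odd order, this
restriction is also surjective on $\tau$-fixed words. Use one coordinate $x_i$
for each cycle of $\tau$ on $\Omega$, so that $\frac1{\sqrt2}\Lambda^g$ has the
norm $x_1^2+x_2^2+5x_3^2+5x_4^2$. Then $Z_g$ acts with kernel
$\langle g\rangle$, and $\Zb_g$ is the group of order $16$ generated by the even
sign changes and the permutation $(12)(34)$.

The minimal vectors of $\frac1{\sqrt2}\Lambda^g$ are $(\pm1,\pm1,0,0)$. The
plane they span and its orthogonal complement both meet the lattice in square
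lattices. Hence $O(\Lambda^g)\subset\Dih_8\times\Dih_8$. A single sign change
does not preserve the lattice, so $|O(\Lambda^g)|\le32$.
\end{proof}

\subsection{Deep holes}\label{S:holes}
We call a symmetry of an extended Dynkin diagram a \emph{rotation} if it is
induced by an element of the finite Weyl group. For a simply laced root lattice
$R$, the group of rotations is identified with $R^*/R$.

By a \emph{deep hole} we mean a coset $\HH$ of $\Lambda$ in $\R^{24}$ with
minimal norm $2$. The following is classical
(\cite[Chapters 16, 23, 24]{CS}, \cite{Bo}). The vectors of norm $2$ in $\HH$
form the extended Dynkin diagram of the root lattice $R$ of a Niemeier lattice
$N$. All components of $R$ have the same Coxeter number, and $O(\Lambda)$ is
transitive on the deep holes of each type. The stabilizer of $\HH$ acts
faithfully on the diagram as
\begin{equation}\label{E:hole}
(N/R){:}G_N,\qquad G_N=O(N)/W(R).
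\end{equation}
Here the glue code $N/R$ acts by rotations, and $G_N$ acts by symmetries of the
unextended diagram. These codes and groups are listed in
\cite[Chapters 16 and 18]{CS}.

\subsection{Automorphisms of the Leech lattice VOA}
For a holomorphic VOA $U$ and an automorphism $\tau$ of finite order, $U(\tau)$
denotes the unique irreducible $\tau$-twisted module. By \cite{DN}, there is an
exact sequence
\[
1\to T\to\Aut(V_\Lambda)\to O(\Lambda)\to1,\qquad
T=\ee(\C\otimes\Lambda)\cong(\C\otimes\Lambda)/\Lambda .
\]
Let $g\in O(\Lambda)$, let $\hat g$ be a standard lift, and put
$\h=\C\otimes\Lambda^g$. The orthogonal projection $\pi$ onto $\h$ maps
$\Lambda$ onto $(\Lambda^g)^*$. Every lift $\tilde g$ of $g$ has the form
$\hat g\,\ee(y)$, and conjugation by $T$ changes $y$ by an arbitrary element of
$(1-g)(\C\otimes\Lambda)=\h^\perp$. So a lift $\tilde g$ of finite order is
$T$-conjugate to $\hat g\,\ee(-\beta)$ for some $\beta\in\Q\otimes\Lambda^g$.
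By the construction of twisted modules (see \cite[Section 2.2]{MS2}), the set of
$\h$-weights of $V_\Lambda(\tilde g)$ is then
\[
\Pi(\tilde g)=\beta+(\Lambda^g)^* .
\]
The next lemma restates the description of conjugacy classes in \cite{MS1}.

\begin{lemma}\label{L:conj}
Let $\tilde g,\tilde g'$ be lifts of finite order of $g,g'\in O(\Lambda)$, and
let $f\in O(\Lambda)$. Some lift of $f$ conjugates $\tilde g$ to $\tilde g'$ if
and only if $fgf^{-1}=g'$ and $f\Pi(\tilde g)=\Pi(\tilde g')$.
\end{lemma}
\begin{proof}
Conjugation by any lift of $f$ replaces the pair $(g,\Pi(\tilde g))$ by
$(fgf^{-1},f\Pi(\tilde g))$. It remains to show that $\hat g\,\ee(-\beta)$ and
$\hat g\,\ee(-\beta')$ are $T$-conjugate when $\beta-\beta'=\pi(\lambda)$ with
$\lambda\in\Lambda$. This holds because
$\ee(\pi(\lambda))=\ee(\pi(\lambda)-\lambda)\in\ee(\h^\perp)$.
\end{proof}

\section{Holomorphic VOAs of central charge $24$ as orbifolds of the Leech
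lattice VOA}\label{S:3}
From now on we assume $\rank V_1<24$, so that $\g=V_1$ is semisimple
\cite{DMa}. The other case is well known.

\begin{remark}\label{R:24}
Let $N$ be a Niemeier lattice with root lattice $R$, possibly zero. By
\cite{DN}, the stabilizer of $\C\otimes N$ in $\Aut(V_N)$ induces $O(N)$ on it,
with kernel $\ee(\C\otimes N)$. Hence $K(V_N)\subset\Inn(V_N)$ and
$\Out(V_N)\cong O(N)/W(R)$, and $K(V_N)\cong\mathrm{Hom}(N/R,\C^\times)$.
Table \ref{Ta:24} is thus the table of glue codes and groups $G_N$ in \cite{CS}.
\end{remark}

\subsection{Orbit lattices}
Fix a Cartan subalgebra $\h$ of $\g$ and a set of simple roots. Identify $\h$
with $\h^*$ by the form given by $x_{(1)}y=\ip xy\mathbf{1}$. The long roots of
a simple ideal $\g_i$ of level $k_i$ then have norm $2/k_i$. Let $Q$ and
$Q^\vee$ be the root and coroot lattices, and write
$\Com_V(\Com_V(\h))=V_L$. Since $V$ is holomorphic, its set of $\h$-weights is
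$L^*$ (see \cite[Section 2]{LM}).

The group $L/Q^\vee\subset Q^*/Q^\vee$ is the simple current code in (a). Up to
diagram automorphisms it depends only on $\g$, and it is listed in
\cite[Table 1]{Sc}; see \cite[Sections 2.2 and 3]{Ho} for this formulation and
for a description by Niemeier glue codes. Table \ref{Ta:main} records its
annihilator
\[
\CC=L^*/Q
\]
in the weight lattice modulo $Q$. Each word has one entry for each simple ideal.
The entries are $0,v,s,c$ for type $D_{2m}$, and residues in a cyclic group for
the other types.

We identify $\Out(\g)$ with the group of diagram automorphisms, which acts on
$\h$ by isometries, and set
\[
A=\{a\in\Out(\g)\mid aL=L\}=\{a\in\Out(\g)\mid a\CC=\CC\}.
\]

\subsection{The orbifold associated with the Weyl vector}
Let $h_i^\vee$ and $r_i$ be the dual Coxeter number and the lacing number of
$\g_i$. The ratio $h=h_i^\vee/k_i$ does not depend on $i$ \cite{DMa}. Let
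$\rho$ be the Weyl vector of $\g$, and set
\[
u=\rho/h,\qquad\sigma=\ee(u),\qquad F=V^\sigma .
\]
Let $\tilde\Delta$ consist of the simple roots and the lowest roots of all
$\g_i$. Then
\begin{equation}\label{E:u}
\ip u\alpha\equiv\ip\alpha\alpha/(2h)\pmod\Z\qquad(\alpha\in\tilde\Delta).
\end{equation}
Also $0<\ip u\alpha<1$ for every positive root $\alpha$, so that $F_1=\h$.

The following is the precise form of (c). Part (1) is
\cite[Proposition 5.1]{ELMS} combined with the orbifold theory of
\cite[Section 5]{EMS}. Parts (2) and (3) are in
\cite[Sections 3.1, 5, 6 and Table 2]{ELMS}; see also \cite{CLM,LM}.

\begin{theorem}\label{T:ELMS}
The order of $\sigma$ is $n=\mathrm{lcm}_i(r_ih_i^\vee)$. With
$\zeta=e^{2\pi\sqrt{-1}/n}$, the following hold.
\begin{enumerate}[{\rm(1)}]
\item The irreducible $F$-modules can be labeled $M^{i,j}$,
$(i,j)\in\Z_n^2$, so that the fusion product is the addition of labels and
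$M^{i,j}$ has conformal weight in $ij/n+\Z$. Moreover
$V(\sigma^i)=\bigoplus_jM^{i,j}$, and $\sigma$ acts on $M^{0,j}$ as $\zeta^j$.
\item The extension $\bigoplus_iM^{i,0}$ of $F$ is isomorphic to $V_\Lambda$.
If $\tilde g$ is its automorphism acting on $M^{i,0}$ as $\zeta^i$, then
$V_\Lambda(\tilde g^j)=\bigoplus_iM^{i,j}$, and the orbifold construction
associated with $\tilde g$ gives back $V$.
\item The image $g\in O(\Lambda)$ of $\tilde g$ lies in the class assigned to
$\g$ in Table \ref{Ta:main}.
\end{enumerate}
\end{theorem}

Thus $F=V_\Lambda^{\tilde g}$, and $\h=F_1=\C\otimes\Lambda^g$ with the same
bilinear form. We write $\Pi=\Pi(\tilde g)$.

\begin{lemma}\label{L:transfer}
Let $\varphi\in\Aut(F)$ and $\varepsilon=\pm1$. Then $\varphi$ extends to an
automorphism of $V$ conjugating $\sigma$ to $\sigma^\varepsilon$ if and only if
it extends to an automorphism of $V_\Lambda$ conjugating $\tilde g$ to
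$\tilde g^\varepsilon$. The extensions of the identity to $V$ are the powers of
$\sigma$.
\end{lemma}
\begin{proof}
By \cite[Theorem 3.3]{Sh04}, an automorphism of $F$ extends to a simple current
extension if and only if it permutes the isomorphism classes of the summands,
and the extension is unique up to a character of the grading group. So the first
condition says that $\varphi$ sends the label $(0,1)$ to $(0,\varepsilon)$. The
second says that it sends $(1,0)$ to $(\varepsilon,0)$.

The action of $\varphi$ on labels is additive and preserves the quadratic form
$ij/n$. Assume the first condition, and let $(i,j)$ be the image of $(1,0)$.
Pairing with $(0,\varepsilon)$ gives $i=\varepsilon$, and then $ij=0$ gives
$j=0$. The converse is symmetric.
\end{proof}

\begin{lemma}\label{L:Lu}
The lattice $(\Lambda^g)^*$ is generated by
\[
\{u+\lambda\mid\lambda\in L^*,\ \ip u\lambda+\tfrac12\ip uu\in\Z\},
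\]
and $\Pi$ is the coset of $(\Lambda^g)^*$ containing the non-empty set
$\{\lambda\in L^*\mid\ip u\lambda\in\frac1n+\Z\}$. In particular, the pair
$(L,u)$ determines the subsets $\Lambda^g$ and $\Pi$ of $\h$.
\end{lemma}
\begin{proof}
By \cite[Proposition 5.4]{Li}, the module $V(\sigma)$ is realized on the space
$V$, with $\h$-weights shifted by $-u$ and with $L(0)$ replaced by
$L(0)-u_{(0)}+\frac12\ip uu$. Its part of integral conformal weight is
$M^{1,0}$. So the first set is the negative of the set of $\h$-weights of
$M^{1,0}$. Since $M^{1,0}$ generates the simple VOA $V_\Lambda$, these weights
generate $\pi(\Lambda)=(\Lambda^g)^*$. The second set is the set of $\h$-weights
of $M^{0,1}\subset V_\Lambda(\tilde g)$.
\end{proof}

\subsection{The group $K(V)$}
\begin{proposition}\label{P:K}
Every automorphism of $V$ that is trivial on $\h$ lies in $\ee(\h)$.
Consequently $K(V)\subset\Inn(V)$ and $K(V)\cong Q^*/L\cong\CC$.
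\end{proposition}
\begin{proof}
Such an automorphism $\varphi$ fixes $u$, so it commutes with $\sigma$. By Lemma
\ref{L:transfer}, $\varphi|_F$ extends to some $\psi\in\Aut(V_\Lambda)$
commuting with $\tilde g$. The image of $\psi$ in $O(\Lambda)$ lies in
$Z_g\cap P_g=\langle g\rangle$. After multiplying $\psi$ by a power of
$\tilde g$, we may assume that $\psi=\ee(y)\in T$. As $\psi$ commutes with
$\tilde g$, we have
\[
(1-g)y\in\Lambda\cap\h^\perp=\Lambda_g=(1-g)\Lambda .
\]
Thus $y\in x+\Lambda$ for some $x\in\h$. Now $\varphi\,\ee(-x)$ is trivial on
$F$, so it is a power of $\sigma=\ee(u)$. This proves the first assertion.

For $x\in\h$, the automorphism $\ee(x)$ is trivial on $V_1$ exactly when
$x\in Q^*$, and trivial on $V$ exactly when $x\in L$. Hence $K(V)\cong Q^*/L$,
which is the dual of the finite group $\CC$.
\end{proof}

\begin{remark}\label{R:corr}
For No.\ 19, the groups $Q^*/Q^\vee$ and $L/Q^\vee$ have orders $32$ and $8$,
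so $|K(V)|=4$. For No.\ 35, they are $\Z_2\times\Z_4$ and
$\langle(1;2)\rangle$, so $K(V)$ is cyclic of order $4$. These data agree with
the table of lattices for the class $4C$ in \cite{BLS}.
\end{remark}

\subsection{The group $\Out(V)$}
\begin{proposition}\label{P:cent}
The restriction to $\h$ of the centralizer of $\sigma$ in $\Aut(V)$ is equal to
the restriction to $\h$ of $\{f\in Z_g\mid f\Pi=\Pi\}$.
\end{proposition}
\begin{proof}
By Lemma \ref{L:transfer}, the centralizers of $\sigma$ in $\Aut(V)$ and of
$\tilde g$ in $\Aut(V_\Lambda)$ induce the same group on $F$, and hence on
$F_1=\h$. Now apply Lemma \ref{L:conj} with $\tilde g'=\tilde g$.
\end{proof}

Since $K(V)\subset\Inn(V)$, the map $\Out(V)\to\Out(\g)$ is injective. Modulo
$\Inn(V)$, any automorphism of $V$ preserves $\h$ and the set of simple roots.
It then also preserves $L$. We therefore regard $\Out(V)$ as the group of those
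elements of $A$ that are induced by automorphisms of $V$. Set
\[
B=\{a\in O(L)\mid au=u\}\supset A .
\]

\begin{theorem}\label{T:out}
The group $B$ preserves $\Lambda^g$ and $\Pi$, and
\[
\Out(V)=A\cap\Zb_g=B\cap\Zb_g .
\]
\end{theorem}
\begin{proof}
The first assertion follows from Lemma \ref{L:Lu}. An automorphism of $V$
inducing an element of $A$ fixes $u$, so it commutes with $\sigma$. By
Proposition \ref{P:cent}, $\Out(V)\subset A\cap\Zb_g$. Conversely, let
$a\in B\cap\Zb_g$. Since $a\Pi=\Pi$, the same proposition shows that $a$ is
induced by an automorphism of $V$. So $a$ permutes the roots. As it fixes $u$,
it permutes the simple roots, and $a\in\Out(V)$.
\end{proof}

\section{A criterion for uniqueness}\label{S:4}
By Theorem \ref{T:ELMS} (2) and Lemma \ref{L:conj},
\begin{equation}\label{E:det}
\text{the $O(\Lambda)$-orbit of the pair $(g,\Pi)$ determines $V$ up to
isomorphism.}
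\end{equation}

\begin{proposition}\label{P:uni}
If $O(\Lambda^g)=\Zb_gB$, then $V$ is determined by $\g$. This condition holds
if $g\in2A,6E$, and also if $g\notin2C$ and $\Out(V)\ne B$.
\end{proposition}
\begin{proof}
Let $V'$ be a second VOA with weight one Lie algebra $\g$, and mark its data by
primes. By Theorem \ref{T:ELMS} (3), we may assume $g'=g$, so that $\h'=\h$.
Since $\g$ determines $\CC$ up to diagram automorphisms, some isometry $b$ of
$\h$ maps $(L,u)$ to $(L',u')$. By Lemma \ref{L:Lu}, $b\in O(\Lambda^g)$ and
$b\Pi=\Pi'$. Write $b=fa$ with $f\in\Zb_g$ and $a\in B$. Then $f\Pi=\Pi'$, and
$V\cong V'$ by \eqref{E:det}. The last assertion follows from Lemma
\ref{L:leech} (3) and Theorem \ref{T:out}.
\end{proof}

\section{Automorphism groups for the ten conjugacy classes}\label{S:5}

\subsection{The groups $A$}
We first check the column $A$ of Table \ref{Ta:main}. We need it only for
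$g\notin2C$. If $\CC$ is cyclic, then $A$ consists of the diagram automorphisms
sending the generator to a multiple of itself, and the entry is immediate. For
Nos.\ 18, 19, 20, 27, 33, 39 and 47, the group $\Out(\g)$ has order at most
$16$, and one tests its elements on the generators. For No.\ 5, the automorphism
group of $RM(1,4)$ is $\AGL_4(2)$. Five cases remain.

For No.\ 16, the words whose second block is a unit vector are the four
generators and their negatives. Their first blocks are the vectors
$(\pm1,\pm1,\pm1,\pm1)$ with an even number of minus signs. So $A$ is the group
of signed permutations preserving this set, which is $W(D_4)$.

For Nos.\ 17 and 25, each permutation of the last block is compensated by unique
diagram automorphisms of the ideals of type $D_4$. The extra factor $\Z_2$ is
the diagram automorphism of $A_5$, respectively the exchange of the two $D_4$.

For No.\ 31, the code is the graph of the matrix
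$\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. The same holds for
the $3$-part of the code of No.\ 26, whose $2$-part is fixed by $\Out(\g)$. This
matrix normalizes the group $\Dih_8$ of signed permutation matrices. Hence each
signed permutation of the source is compensated by exactly one of the target,
and $A\cong\Dih_8$.

\subsection{Conjugacy classes $2A$ and $6E$ (Genera $B$, $G$)}
Here $\Zb_g=O(\Lambda^g)$. Hence $\Out(V)=A$ by Theorem \ref{T:out}.

\subsection{Conjugacy classes $3B$, $4C$, $7B$, $8E$ and $6G$
(Genera $C$, $E$, $H$, $I$, $J$)}\label{S:w0}
Let $w_0$ be the longest element of the Weyl group of $\g$. Then $-w_0$ is a
central element of $A$.

\begin{proposition}\label{P:w0}
For these classes, $-w_0\notin\Out(V)$ and
$\Out(V)\cong A/\langle-w_0\rangle$.
\end{proposition}
\begin{proof}
Suppose $-w_0\in\Out(V)$. Since $w_0$ is induced by $\Inn(V)$, some automorphism
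of $V$ acts as $-1$ on $\h$, and so inverts $\sigma$. By Lemma \ref{L:transfer},
some $f\in O(\Lambda)$ acts as $-1$ on $\h$ and inverts $g$. Then $-f\in P_g$
inverts $g$, contrary to Lemma \ref{L:leech} (4). By Theorem \ref{T:out} and
Lemma \ref{L:leech} (3), $|A:\Out(V)|\le2$. Hence
$A=\Out(V)\times\langle-w_0\rangle$.
\end{proof}

\subsection{Conjugacy class $5B$ (Genus $F$)}
\begin{proposition}\label{P:5}
The group $\Out(V)$ is trivial for $D_{6,5}A_{1,1}^2$, and is $\Z_2^2$ for
$A_{4,5}^2$.
\end{proposition}
\begin{proof}
The kernel of $Z_g\to\Zb_g$ has order $5$. So an element $a\in\Out(V)$ of order
$2$ or $4$ is the restriction of some $f\in Z_g$ of the same order.

Let $\g=D_{6,5}A_{1,1}^2$, and suppose that the involution $a\in A$ lies in
$\Out(V)$. Its $(-1)$-eigenspace on $\h$ has dimension $2$. The
$(-1)$-eigenspace of $f$ on $\Q\otimes\Lambda_g$ is, via $g$, a vector space
over the fifth cyclotomic field, so its dimension is divisible by $4$. This
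contradicts (L3).

Let $\g=A_{4,5}^2$. Since $|A:\Out(V)|\le2$, it suffices to show that no
$a\in A\cong\Dih_8$ of order $4$ lies in $\Out(V)$. Here $u=\rho$ lies in
$L^*=Q$ and has norm $4$. By Lemma \ref{L:Lu},
\[
(\Lambda^g)^*=\{\lambda\in Q\mid\ip\rho\lambda\in\Z\}.
\]
Let $v_1$ and $v_2$ be the sums of the four outer and of the four inner simple
roots. They form a basis of the $a$-fixed part of $Q$, and $\ip\rho{v_i}=4/5$.
So the $a$-fixed part $J$ of $(\Lambda^g)^*$ has the basis $v_1-v_2$, $5v_2$.
The Gram matrix is
$\left(\begin{smallmatrix}4&-8\\-8&20\end{smallmatrix}\right)$, so $J$ is
integral. As $D=(\Lambda^g)^*/\Lambda^g$ is a $5$-group, the fixed subgroup
$D^a$ is the image of $J$, and the discriminant bilinear form is non-degenerate
on it. Hence $D^a=0$.

Suppose $a\in\Out(V)$, and let $X$ be the $f$-fixed part of $\Lambda_g^*$.
Then $X/(1-g)X$ embeds in the $f$-fixed part of
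$\Lambda_g^*/(1-g)\Lambda_g^*=\Lambda_g^*/\Lambda_g\cong D$, which is zero.
Since $|X/(1-g)X|=5^{\rank X/4}$, we get $X=0$. So $f$ has order $4$ and a fixed
lattice of rank $2$, contrary to (L3).
\end{proof}

\subsection{Conjugacy class $10F$ (Genus $K$)}\label{S:10}
Here $\g=C_{4,10}$ has no diagram automorphisms, so $\Out(V)=1$. In the usual
coordinates, and up to a common scale, $L^*=Q=D_4$ and $\rho=(4,3,2,1)$. The
reflection in $(1,-1,-1,1)$ preserves $D_4$ and fixes $\rho$. Hence
$B\ne\Out(V)$.

\subsection{Conjugacy class $2C$ (Genus $D$)}\label{S:2C}
We use the coordinates of (L4) and assume $\tilde g=\hat g\,\ee(-\beta)$. Set
\[
\HH=2\beta+\Lambda .
\]
Since $2(\Lambda^g)^*=\Lambda^g$, we have $\HH\cap\h=2\Pi$. So the cosets $\HH$
and $\Pi$ determine each other. In all nine Lie algebras of this class, the
roots have norm $\frac12$ or $1$, and $n=4h$.

\begin{lemma}\label{L:orbit}
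For each $\alpha\in\tilde\Delta$ there is a $g$-orbit $S_\alpha\subset\HH$ of
vectors of norm $2$ with sum $2\alpha$. It is a single vector if
$\ip\alpha\alpha=\frac12$, and an orthogonal pair if $\ip\alpha\alpha=1$.
\end{lemma}
\begin{proof}
By \eqref{E:u}, a root vector for $\alpha$ lies in
$M^{0,j}\subset V_\Lambda(\tilde g^j)$, where $j=2\ip\alpha\alpha$. If $j=1$,
then $\alpha\in\Pi$, and we take $S_\alpha=\{2\alpha\}$.

Let $j=2$, and put $\delta=\sqrt2e_i$ for some $i\in\Omega$. All vectors
$\pm\sqrt2e_k$ are congruent to $\delta$ modulo $\Lambda$. The square of the
standard lift multiplies $e^\lambda$ by $(-1)^{\ip\lambda{g\lambda}}$ (see
\cite[Section 2.2]{MS2}). Writing $\pi(\lambda)=y/\sqrt2$ with $y\in D_{12}^+$,
we have
\[
\ip\lambda{g\lambda}\equiv\ip yy\equiv2y_i=2\ip\delta\lambda\pmod2 .
\]
Thus $\tilde g^2=\ee(-2\beta-\delta)$, and $V_\Lambda(\tilde g^2)$ is the Fock
space $M(1)\otimes\C[\delta+\HH]$. The root vector has conformal weight $1$ and
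$\h$-weight $\alpha\ne0$. Hence $\delta+\HH$ contains a vector $\alpha+\nu$ of
norm $2$ with $\nu\in\Lambda_g^*$. Since $\nu$ has norm $1$, it has the form
$(\pm e_k\pm e_l)/\sqrt2$. Let $\nu'$ be obtained from $\nu$ by changing one
sign. Then $\nu'-\nu\in\delta+\Lambda$, so $\alpha+\nu'\in\HH$. We take
$S_\alpha=\{\alpha\pm\nu'\}$.
\end{proof}

{\small
\begin{longtable}{|c|c|c|c|c|c|}
\caption{Deep holes and glue words for the class $2C$}\label{Ta:2C}\\ \hline
$\g$&$R$&shape of $\gamma$&number of words&$G_N$&stabilizer\\ \hline\hline
$A_{1,4}^{12}$&$A_1^{24}$&weight $12$&2576&$M_{24}$&$M_{12}$\\
$B_{2,2}^6$&$D_4^6$&weight $6$&18&$\Z_3.\Sym_6$&$\Sym_5$\\
$B_{3,2}^4$&$D_6^4$&all entries $s$ or $c$&2&$\Sym_4$&$\Alt_4$\\
$B_{4,2}^3$&$D_8^3$&all entries $s$ or $c$&1&$\Sym_3$&$\Sym_3$\\
$B_{6,2}^2$&$D_{12}^2$&all entries $s$ or $c$&1&$\Z_2$&$\Z_2$\\
$B_{12,2}$&$D_{24}$&$s$ or $c$&1&$1$&$1$\\
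$D_{4,4}A_{2,2}^4$&$D_4A_5^4$&$(0;3333)$&1&$\Z_2.\Sym_4$&$\Z_2.\Sym_4$\\
$C_{4,2}A_{4,2}^2$&$D_6A_9^2$&$(v;55)$&1&$\Z_4$&$\Z_4$\\
$A_{8,2}F_{4,2}$&$A_{17}E_7$&$(9;1)$&1&$\Z_2$&$\Z_2$\\ \hline
\end{longtable}}

\begin{lemma}\label{L:hole}
The coset $\HH$ is a deep hole, and in \eqref{E:hole} the element $g$ is a glue
word $\gamma\in N/R$. The type $R$ and the shape of $\gamma$ are as in Table
\ref{Ta:2C}.
\end{lemma}
\begin{proof}
Let $S$ be the union of the $S_\alpha$. A linear combination of $\tilde\Delta$
with positive coefficients vanishes, so the same holds for $S$. If
$x\in\HH\setminus S$ and $y\in S$, then $x-y$ has norm at least $4$, that is,
$\ip xx\ge2+2\ip xy$. Averaging over $y$ with those coefficients gives
$\ip xx\ge2$. So $\HH$ is a deep hole. If equality holds, then $x$ is orthogonal
to $S$, hence to $\h$, and $gx=-x$. So the nodes outside $S$ form components
$\tilde A_1$ whose two nodes are exchanged by $g$.

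Distinct nodes have non-positive inner product. The number of edges between
$S_\alpha$ and $S_{\alpha'}$ is therefore $-4\ip\alpha{\alpha'}$, and these
edges are permuted by $g$. Thus the diagram of $S$ arises from $\tilde\Delta$ by
doubling the nodes of norm $1$. Two adjacent doubled nodes are joined by a
perfect matching, and a single node adjacent to a doubled node is joined to both
copies. If the extended diagram of a simple ideal has no cycle of doubled nodes,
this determines the result:
\[
A_{1,4}\mapsto\tilde A_1,\quad D_{4,4}\mapsto\tilde D_4,\quad
B_{m,2}\mapsto\tilde D_{2m},\quad C_{4,2}\mapsto\tilde D_6,\quad
F_{4,2}\mapsto\tilde E_7 .
\]
On these components $g$ acts as the rotation $0$; $0$; $s$ or $c$ (any non-zero
class if $m=2$); $v$; and $1$, respectively.

An ideal $A_{m,2}$, with $m=2,4,8$, gives either $\tilde A_m^2$ or
$\tilde A_{2m+1}$. It is accompanied by $\tilde D_4$, $\tilde D_6$ or
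$\tilde E_7$, of Coxeter number $2m+2$. So it gives $\tilde A_{2m+1}$, on which
$g$ is the half turn.

For $\g=A_{1,4}^{12}$ we obtain $R=A_1^{24}$, with twelve components outside
$S$. In the other cases $S$ already has rank $24$. In all cases $g$ is a
rotation on each component, so it lies in $N/R$.
\end{proof}

The last three columns of Table \ref{Ta:2C} come from the glue codes in
\cite{CS}. In each row, the words of the given shape form one $G_N$-orbit. Only
the first three rows need comment. The group $M_{24}$ is transitive on the
dodecads, with stabilizer $M_{12}$. The group $\Z_3.\Sym_6$ is transitive on the
$18$ hexacode words of weight $6$, and $\Z_3$ acts freely on them. So the
stabilizer embeds in $\Sym_6$ with index $6$, and is isomorphic to $\Sym_5$.
For $D_6^4$, the two words $(ssss)$ and $(cccc)$ are exchanged by the odd
permutations.

\begin{proposition}\label{P:2C}
The group $\Out(V)$ is isomorphic to the stabilizer $G_\gamma$ of $\gamma$ in
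$G_N$. Moreover, $V$ is determined by $\g$.
\end{proposition}
\begin{proof}
The stabilizer of $\Pi$ in $Z_g$ is the centralizer of $g$ in the stabilizer of
$\HH$. By \eqref{E:hole}, it is $(N/R){:}G_\gamma$. By Proposition \ref{P:cent},
its action on $\h$ defines a homomorphism to $\Out(\g)$ with image $\Out(V)$.

The subgroup $N/R$ lies in the kernel. Indeed, it preserves every simple ideal,
it acts by rotations on the extended diagrams of $A_{m,2}$ and $D_{4,4}$, and
the other ideals have no outer automorphisms.

Let $x\in G_\gamma$ lie in the kernel. If $R=A_1^{24}$, then $x\in M_{24}$ fixes
a dodecad pointwise, so $x=1$. Otherwise $x$ preserves every component of $R$.
The subgroup of $G_N$ with this property is given in \cite[Table 16.1]{CS}. It
is trivial for $D_6^4$, $D_8^3$, $D_{12}^2$ and $D_{24}$. For $D_4^6$ it is
$\Z_3$, which meets $G_\gamma$ trivially. In the last three rows it has order
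$2$, and its generator reverses each $A_{2m+1}$, so it is outer on $A_{m,2}$.
Hence $x=1$ in all cases, and $\Out(V)\cong G_\gamma$.

Finally, $\g$ determines the type of $\HH$ and the $G_N$-orbit of $\gamma$. So
it determines the $O(\Lambda)$-orbit of $(g,\HH)$, and hence that of $(g,\Pi)$.
Now apply \eqref{E:det}.
\end{proof}

\subsection{Proofs of the main theorems}
Theorem \ref{T:main} follows from Remark \ref{R:24}, Proposition \ref{P:K} and
the preceding subsections.

\begin{proof}[Proof of Theorem \ref{T:uni}]
In rank $24$, uniqueness follows from (a) and Niemeier's classification. For the
class $2C$, it is part of Proposition \ref{P:2C}. For the other classes it
follows from Proposition \ref{P:uni}, since Propositions \ref{P:w0} and
\ref{P:5} and Section \ref{S:10} show that $\Out(V)\ne B$ unless $g\in2A,6E$.

Let $V$ be an extension of $V_L\otimes W$ as in the theorem. Since $W_1=0$, the
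space $\C\otimes L$ is a Cartan subalgebra of $V_1$, with commutant $W$ and
double commutant $V_L$. Cartan subalgebras are conjugate under $\Inn(V)$, so
isomorphic extensions are equivalent. The ten VOAs $W$ are distinguished by
their central charges and their numbers of irreducible modules \cite{La}. By
(b), (d) and uniqueness, the extensions therefore correspond to the rows of
Table \ref{Ta:main} with class $g$ and orbit lattice $L$.

The vectors of norm $2$ in $L$ are the long roots of the ideals of level $1$.
Within each class other than $2C$ and $6G$, these root systems are pairwise
non-isomorphic. This proves (1). For $2C$, the codes $\CC$ give
$\sqrt2L^*\cong D_{12}^*$ in the first six rows, and
$\sqrt2L^*\cong E_8\oplus D_4^*$ in the last three. For $6G$, both rows give
$L\cong\sqrt6D_4\oplus\sqrt2A_2$. This proves (2) and (3).
\end{proof}

\end{document}
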